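\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\harp}{\upharpoonright}
\newcommand{\Low}{\mathrm{Low}}
\newcommand{\MLR}{\mathrm{MLR}}
\newcommand{\KLR}{\mathrm{KLR}}
\newcommand{\TIR}{\mathrm{TIR}}
\newcommand{\CR}{\mathrm{CR}}
\newcommand{\SR}{\mathrm{SR}}
\newcommand{\WR}{\mathrm{WR}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Kolmogorov--Loveland Randomness, Highness and DNR Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which oracles can place a Kolmogorov--Loveland (KL) random set in
an effectively closed class of measure zero. The main result is that every
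KL-random set is Kurtz random relative to $A$ iff $A$ does not have DNR degree.
Such an $A$ can therefore be high, which answers a question of Kjos-Hanssen. We
also prove that for total strategies with a fixed reading order the condition
becomes ``neither high nor DNR'', and that if a KL-random set is not
Martin-L\"of random, then every bound on the time needed to compress it is both
high and DNR.
\end{abstract}

\noindent
\textbf{Keywords:} Kolmogorov--Loveland randomness, Kurtz randomness, lowness,
diagonally non-recursive functions, logical depth.

\section{Introduction}

\noindent
Kolmogorov--Loveland randomness was defined by Muchnik, Semenov and Uspensky
\cite{MSU}, who built on the selection rules of Kolmogorov and Loveland. A
gambler bets on the bits of a set in any order, choosing each position in the
light of the bits already seen. The set is KL-random if no recursive gambler
makes an unbounded profit. The notion lies between Martin-L\"of randomness and
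computable randomness, in which the gambler must move from left to right.
Whether it equals Martin-L\"of randomness was a long-standing problem
\cite{MN}. Liu and Meng \cite{LM} recently proved that it does not.

One can locate a randomness notion by asking how strong an oracle has to be in
order to destroy it. For randomness notions $\mathcal C$ and $\mathcal D$, let
$\Low(\mathcal C,\mathcal D)$ consist of the oracles $A$ such that every
$\mathcal C$-random set is $\mathcal D$-random relative to $A$. Kjos-Hanssen
\cite{KH} showed that $\Low(\KLR,\CR)$ is the class of recursive sets and that
$\Low(\KLR,\SR)$ is the class of recursively traceable sets ($\KLR$, $\CR$ and
$\SR$ stand for KL, computable and Schnorr randomness). In both cases
KL-randomness behaves like computable randomness and unlike Martin-L\"of
randomness.

The case of Kurtz randomness, denoted $\WR$, was left open. Greenberg and
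Miller \cite{GM} proved that an oracle destroys the Kurtz randomness of some
Martin-L\"of random set iff it is DNR. They also proved that it destroys the
Kurtz randomness of some computably random set iff it is high or DNR. So the
undecided oracles for KL-randomness are those which are high but not DNR.
Kjos-Hanssen \cite[Question 11.5]{KH} asked whether any of them belongs to
$\Low(\KLR,\WR)$.

We start from the argument by which Moser and Stephan \cite[Theorem 3.3]{MS}
showed that sets which are deep in Bennett's sense \cite{Bennett}, measured by
plain complexity, are high or DNR. It has two steps, which have antecedents in
\cite{GM,KMS,NST}. If $A$ is not DNR, then the diagonal values $\Phi_n(n)$
correctly \emph{guess} infinitely many values of any function recursive in
$A$. If moreover $A$ is not high, then infinitely many correct guesses arrive
within a recursive \emph{time bound}, so a total procedure can use them. We
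show that a non-monotonic gambler needs only the first step: the time bound can
be replaced by coin tosses taken from the very set on which the gambler bets.
Our results are as follows.
\begin{itemize}
\item The class $\Low(\KLR,\WR)$ consists exactly of the sets which are not DNR
(a set is DNR if it computes a function that differs from $\Phi_n(n)$ for
all $n$). Thus the answer to Kjos-Hanssen's question is yes, and \emph{every}
high set which is not DNR is an example. In this case KL-randomness behaves
like Martin-L\"of randomness.
\item The proof uses two gamblers with private coins. We show that what one of
them has read is almost uncorrelated with what the other has read, even though
they read many common bits. It follows that any small set can be divided into
two parts so that each gambler can still profit from one part.
\item If a KL-random set is not Martin-L\"of random, one can ask how long it
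takes to compress one of its prefixes by $k$ bits. We show that every upper
bound on this function is high \emph{and} DNR (a set is high if it computes a
function that dominates all recursive functions). For computably random sets
the DNR conclusion fails.
\item The main result depends on the gambler being adaptive. For total
injection randomness (where the gambler is total and the order of reading is
fixed in advance), the corresponding class consists of the sets which are
neither high nor DNR. Here we use the other tool of \cite{MS}, the listing of
all total procedures by means of a dominating function.
\end{itemize}
Altogether, highness suffices to defeat gamblers with a fixed reading order,
whereas against adaptive gamblers only DNR degrees help.

Several ideas come from other work. Reading one part of a set in order to bet
on another is the method of \cite{MSU,MMNRS}, and we use the splitting theorem
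of \cite{MMNRS}. Gamblers with an external source of random bits were studied
in \cite{BM,BDS}. Our correlation estimate is in the spirit of the revealment
inequality of Schramm and Steif \cite{SS}, although it does not use it. The
proof for fixed reading orders combines the $e$-state method for maximal sets
\cite{Martin} with the averaging of martingales used in \cite{KL,BHKM}.

\section{Preliminaries}

\noindent
For background and unexplained notation see \cite{DH,Nies,Odifreddi}. A set is
identified with its characteristic sequence. We write $X\harp n$ for the first
$n$ bits of $X$, and $X\harp S$ for the subsequence at the positions in $S$.
The uniform probability measure, on $\{0,1\}^\omega$ or on a finite set, is
denoted by $\lambda$. Intervals such as $(u,v]$ are intervals of integers.
The prefix-free complexity of $\sigma$ is $K(\sigma)$, and $K_s(\sigma)$ is its
approximation from above after $s$ steps.

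Let $\Phi_0,\Phi_1,\ldots$ be a standard list of the partial recursive
functions. We call $A$ \emph{DNR} if it computes a total $f$ such that
$f(n)\neq\Phi_n(n)$ whenever $\Phi_n(n)$ halts. We call $A$ \emph{high} if
$\emptyset''\leq_T A'$. By Martin's theorem \cite{Martin}, this holds iff $A$
computes a function dominating every recursive function. An r.e.\ set is DNR
iff it is Turing complete \cite{Arslanov}, and there are high incomplete r.e.\
sets \cite{Odifreddi}.

A set is \emph{Kurtz random relative to $A$} if it lies in no
$\Pi^0_1(A)$-class of measure $0$. For such a class $P$, the oracle $A$ can
compute from $k$ a clopen superset of $P$ of measure at most $2^{-k}$.

\begin{definition}
A \emph{strategy} is a pair of total recursive functions
$\pi:\{0,1\}^*\to\N$ and $d:\{0,1\}^*\to\mathbb Q_{\geq0}$ such that
$2d(\sigma)=d(\sigma0)+d(\sigma1)$ and $\pi(\sigma)\neq\pi(\tau)$ whenever
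$\sigma$ is a proper prefix of $\tau$. On a set $X$ it produces the strings
$\sigma_0,\sigma_1,\ldots$, where $\sigma_0$ is empty and
$\sigma_{t+1}=\sigma_tX(\pi(\sigma_t))$. It \emph{succeeds} on $X$ if its
capital $d(\sigma_t)$ is unbounded. A set is \emph{KL-random} if no strategy
succeeds on it.
\end{definition}

\noindent
Allowing partial strategies or real-valued capital gives the same notion; see
\cite{MMNRS}. A strategy is an \emph{injection strategy} if
$\pi(\sigma)=h(|\sigma|)$ for a recursive injection $h$. The sets on which no
injection strategy succeeds are \emph{total injection random} \cite{MN,BHKM}
and form the class $\TIR$. Restricting to $h(t)=t$ gives computable
randomness. Writing $\MLR$ for the Martin-L\"of random sets, we have
\[
\MLR\subseteq\KLR\subseteq\TIR\subseteq\CR .
\]

We describe strategies informally, using the following operation. Let $E$ be
an event that depends on a finite set $F$ of positions. Suppose that the
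capital is $c$ and that the conditional probability of $E$, given the bits read
so far, is $\beta\leq c$. To \emph{buy $E$} is to read the unread positions of
$F$ one by one, keeping the capital equal to $c-\beta$ plus the current
conditional probability of $E$. These bets are fair and the capital stays
non-negative. The strategy pays the \emph{price} $\beta$ and receives $1$ if
$X\in E$.

The next two theorems are the main results we take from the literature.

\begin{theorem}[Greenberg and Miller \cite{GM}]\label{t:gm}
Let $A$ be a set.
\begin{enumerate}
\item $A\in\Low(\MLR,\WR)$ iff $A$ is not DNR.
\item $A\in\Low(\CR,\WR)$ iff $A$ is neither high nor DNR.
\end{enumerate}
\end{theorem}

\begin{theorem}[Merkle, Miller, Nies, Reimann and Stephan
{\cite[Theorem 12]{MMNRS}}]\label{t:split}
Let $S$ be recursive, infinite and co-infinite. If $X$ is KL-random, then at
least one of $X\harp S$ and $X\harp(\N\setminus S)$ is Martin-L\"of random.
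\end{theorem}

\noindent
We also record the guessing step described in the introduction.

\begin{lemma}[See \cite{KMS,MS}]\label{l:guess}
Let $A$ be not DNR and let $f\leq_T A$ be total. Then the set
$\{n:\Phi_n(n)\!\downarrow\,=f(n)\}$ is infinite and r.e.\ in $A$.
\end{lemma}

\begin{proof}
The set is clearly r.e.\ in $A$. If it were finite, then adding $1$ to the
values of $f$ on it would give a function witnessing that $A$ is DNR.
\end{proof}

\section{Private Coins}

\noindent
A correct guess of a test may arrive only after the gambler has read some of
the bits that the test concerns. In this section we treat a finite model of
this situation. There are two readers, and each has read certain intervals
selected by its own coins.

\subsection{The two views are almost uncorrelated}

\noindent
Let $I$ be a finite non-empty interval of integers, whose elements we call
\emph{cells}. Let $\Omega=\prod_{p\in I}\Omega_p$ be a product of finite
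non-empty sets. Expectations and $L^2$-norms refer to the uniform measure on
$\Omega$. Fix numbers $q_0,q_1,\ldots\in(0,1/2]$.

\begin{definition}\label{d:windows}
A \emph{window} has an \emph{owner} $i\in\{0,1\}$,a \emph{rank} $m\in\N$, a \emph{coin} $u\in I$ with $|\Omega_u|=1/q_m$, and a
\emph{span} of the form $(u,v]\cap I$. One element of $\Omega_u$ is designated
as \emph{heads}. The window is \emph{open} at $x\in\Omega$ if $x_u$ is heads.
A \emph{window system} is a finite set of windows such that
\begin{enumerate}
\item distinct windows have distinct coins, and
\item distinct windows with the same owner and rank have disjoint spans.
\end{enumerate}
Its \emph{weight} is the sum of $q_m/(1-q_m)$ over the ranks $m$ that occur,
each rank being counted once.
\end{definition}

\noindent
Reader $i$ \emph{sees} a cell at $x$ if the cell is the coin of a window owned
by $i$, or lies in the span of a window owned by $i$ that is open at $x$. The
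\emph{view} of $i$ at $x$ is the set of all $y\in\Omega$ that agree with $x$ on
the cells which $i$ sees at $x$. Since $i$ always sees its own coins, it sees
the same cells at all points of a view. Hence the views of $i$ partition
$\Omega$.

The two readers may see many common cells, and each may see coins of the other.
Nevertheless the following bound holds, whatever the number of windows.

\begin{lemma}\label{l:cov}
Consider a window system of weight at most $\delta$. Let
$f,g:\Omega\to\mathbb R$, where $f$ is constant on each view of reader $0$ and
$g$ is constant on each view of reader $1$. Then
\[
|\E[fg]-\E f\,\E g|\leq 2\sqrt\delta\,\|f\|\,\|g\| .
\]
\end{lemma}

\begin{proof}
For $p\in I$ let $f_p=\E[f\mid x_{\leq p}]-\E[f\mid x_{<p}]$, and define $g_p$
likewise. Martingale differences are orthogonal, so
\[
\E[fg]-\E f\,\E g=\sum_p\E[f_pg_p],\qquad
\sum_p\|f_p\|^2\leq\|f\|^2,\qquad \sum_p\|g_p\|^2\leq\|g\|^2 .
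\]
By the Cauchy--Schwarz inequality it suffices to prove, for each $p$, that
\begin{equation}\label{e:onecell}
|\E[f_pg_p]|\leq2\sqrt\delta\,\|f_p\|\,\|g_p\| .
\end{equation}

Suppose that reader $0$ does not see the cell $u$ at $x$. Then changing $x_u$
does not change $f(x)$. Whether $u$ is seen depends only on $x_{<u}$. For
$r\geq u$, the value $\E[f\mid x_{\leq r}]$ is therefore an average over points
at which $u$ is unseen, and changing $x_u$ does not change it either. For $r<u$
this is trivial. We obtain:
\begin{quote}
$(*)$ If reader $0$ does not see $u$ at $x$, then changing $x_u$ does not
change $f_p(x)$. If reader $0$ does not see $p$ at $x$, then $f_p(x)=0$.
\end{quote}
The same holds for reader $1$ and $g_p$.

Say that a cell is \emph{covered} at $x$ if it lies in the span of an open
window of either owner. An uncovered cell is seen only if it is a coin, and
then only by its owner. So by $(*)$, $f_p(x)g_p(x)=0$ unless $p$ is covered at
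$x$. Let $t(x)$ be the greatest cell $\leq p$ that is uncovered at $x$. It
exists because $\min I$ is never covered.

Suppose that $p$ is covered at $x$, and let $u=t(x)<p$. Then $u+1$ is covered.
A window that covers $u+1$ and has its coin to the left of $u$ would also cover
$u$. Hence the only window that covers $u+1$ is one whose coin is $u$. For a
window $w$, let $T_w$ be the set of $x$ such that $p$ is covered at $x$ and
$t(x)$ is the coin of $w$. Let $T^i$ be the union of the $T_w$ over the windows
owned by $i$. We have shown that $w$ is open at every $x\in T_w$, and that
$f_pg_p$ vanishes outside $T^0\cup T^1$.

Now let $w$ have owner $1$, rank $m$, coin $u$ and span $J$. Let $x\in T_w$,
and let $y$ be obtained from $x$ by replacing $x_u$ with one of the $1/q_m-1$
values other than heads. Since $u$ is uncovered at $x$ and belongs to
reader $1$, reader $0$ does not see it. So $f_p(y)=f_p(x)$ by $(*)$. Passing
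from $x$ to $y$ closes $w$ and affects no other window. Thus $u+1$ is uncovered
at $y$, which gives $u<t(y)\leq p$. The cell $t(y)$ is then covered at $x$ and
uncovered at $y$, so $t(y)\in J$. Different points $x\in T_w$ give different
points $y$, because they all have heads at $u$. Therefore
\[
\E\bigl[f_p^2\,1_{T_w}\bigr]\leq\frac{q_m}{1-q_m}\,
\E\bigl[f_p^2\,1_{\{t\in J\}}\bigr].
\]
For a fixed rank, the spans $J$ of the windows owned by $1$ are disjoint.
Summing first within each rank and then over the ranks, we get
$\|f_p1_{T^1}\|^2\leq\delta\|f_p\|^2$. By symmetry,
$\|g_p1_{T^0}\|^2\leq\delta\|g_p\|^2$. Finally
\[
|\E[f_pg_p]|\leq\|f_p1_{T^1}\|\,\|g_p\|+\|f_p\|\,\|g_p1_{T^0}\| ,
\]
and \eqref{e:onecell} follows.
\end{proof}

\subsection{Small sets can be divided between the readers}

\noindent
As a consequence, every small set is the union of two parts, each of which
remains unlikely for one reader whatever that reader has seen. The proof is the
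familiar procedure of deleting vertices of low degree from a bipartite graph.

\begin{lemma}\label{l:divide}
Consider a window system of weight at most $\delta$. Let $L\geq1$ be an integer
and let $D\subseteq\Omega$ satisfy $\lambda(D)+2\sqrt\delta<1/L^2$. Then one
can compute sets $E_0,E_1$ with $D=E_0\cup E_1$ such that
$\lambda(E_i\mid V)\leq1/L$ for each $i$ and each view $V$ of reader $i$.
\end{lemma}

\begin{proof}
Start with $H=D$ and $E_0=E_1=\emptyset$. As long as some reader $i$ has a view
$V$ with $0<\lambda(H\mid V)\leq1/L$, move the points of $H\cap V$ from $H$
into $E_i$. Afterwards $H\cap V$ is empty, so reader $i$ uses $V$ at most once.
Hence the procedure stops. Since the views of $i$ are disjoint, $E_i$ satisfies
the required bound.

Suppose that $H$ is non-empty at the end. Let $f(x)$ and $g(x)$ be the relative
measures of $H$ in the views of readers $0$ and $1$ at $x$. Both exceed $1/L$
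on $H$, so $\E[fg]\geq\lambda(H)/L^2$. On the other hand $0\leq f,g\leq1$ and
$\E f=\E g=\lambda(H)$, so $\|f\|^2,\|g\|^2\leq\lambda(H)$. By
Lemma~\ref{l:cov},
\[
\lambda(H)/L^2\leq\lambda(H)^2+2\sqrt\delta\,\lambda(H).
\]
Thus $1/L^2\leq\lambda(D)+2\sqrt\delta$, contrary to the hypothesis.
\end{proof}

\section{Adaptive Strategies}

\noindent
We now prove the main result. A null $\Pi^0_1(A)$-class imposes a constraint on
each of infinitely many disjoint intervals. If $A$ is not DNR, then long lists
of these constraints are guessed correctly infinitely often. A gambler cannot
act on all of every guess, since wrong guesses would use up the bits needed for
correct ones. Instead, each of two gamblers acts on a small random fraction of
every list. In infinitely many correct lists they will choose a common
interval to which Lemma~\ref{l:divide} applies.

\subsection{Constraints can be guessed}

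\noindent
Define powers of two by
\[
q_0=\tfrac12,\qquad N_m=2^{m+1}q_m^{-2},\qquad L_m=2^{m+1}N_m,\qquad
q_{m+1}=(8L_m^2)^{-2}.
\]
Then $q_{m+1}\leq q_m/2$ and $N_{m+1}\geq8N_m$. In particular
$\sum_{m>n}q_m/(1-q_m)\leq4q_{n+1}$, and we have
\begin{equation}\label{e:param}
\sum_m\frac{N_m}{L_m}=1,\qquad
2\sum_{m<n}N_m\leq\frac{N_n}{2},\qquad
2\Bigl(\sum_{m>n}\frac{q_m}{1-q_m}\Bigr)^{1/2}\leq\frac1{2L_n^2}.
\end{equation}

Fix a recursive sequence of \emph{labels} from $\{0,1\}\times\N\times\{0,1\}$
in which every label occurs infinitely often. Divide the bit positions into
consecutive intervals, called cells $0,1,2,\ldots$. Cell $p$ receives the
$p$-th label, and if this label is $(\varepsilon,m,i)$ then the cell has
$\log_2(1/q_m)$ bits. Let $\Omega_p$ be the set of possible contents of cell
$p$, and let \emph{heads} be the all-zero content. For an interval $I$ of
cells, write $\Omega_I=\prod_{p\in I}\Omega_p$, and let $X_I\in\Omega_I$ be the
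content of these cells in $X$.

Let $S_\varepsilon$ be the set of positions in cells whose label begins with
$\varepsilon$. The sets $S_0$ and $S_1$ are recursive, infinite and
complementary. We fix $\varepsilon\in\{0,1\}$ until the end of the proof of
Theorem~\ref{t:win}. An \emph{$(m,i)$-coin} is a cell with label
$(\varepsilon,m,i)$.

\begin{definition}
A \emph{block of rank $n$} is a tuple $(u_0,u_1,v,D)$ such that
$n\leq u_0<u_1<v$, each $u_i$ is an $(n,i)$-coin,
$D\subseteq\Omega_{(u_1,v]}$ and $\lambda(D)\leq1/(4L_n^2)$. Its \emph{body}
is $(u_1,v]$. A \emph{table of rank $n$} is a list of $N_n$ blocks of rank $n$
whose intervals $[u_0,v]$ are pairwise disjoint. The table is \emph{correct
for} a class $P$ if $X_{(u_1,v]}\in D$ for each of its blocks and each
$X\in P$.
\end{definition}

\noindent
We identify tables with numbers coding them. It is decidable whether a number
is a table of rank $n$. If $\Phi_n(n)$ halts and is a table of rank $n$, we say
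that \emph{table $n$ is announced}, and ``table $n$'' then refers to this
output.

\begin{lemma}\label{l:tables}
Let $A$ be not DNR and let $P$ be a $\Pi^0_1(A)$-class of measure $0$. There is
an infinite set $T$, r.e.\ in $A$, such that for each $n\in T$, table $n$ is
announced and is correct for $P$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:guess} it suffices to compute, from $n$ and the oracle $A$, a
table of rank $n$ which is correct for $P$. We choose its blocks from left to
right. Take an $(n,0)$-coin $u_0\geq n$ beyond the previous block, and an
$(n,1)$-coin $u_1>u_0$. Let $a$ be the number of bits in the cells up to and
including $u_1$. Find a clopen set $W\supseteq P$ of measure at most
$2^{-a}/(4L_n^2)$, and $v>u_1$ such that $W$ depends only on the cells up to
$v$. Put $D=\{X_{(u_1,v]}:X\in W\}$. Then
$\lambda(D)\leq2^a\lambda(W)\leq1/(4L_n^2)$.
\end{proof}

\noindent
Taking $A$ recursive and $P$ empty, we see that infinitely many tables are
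announced. Fix a recursive enumeration of them without repetitions.

\subsection{Two strategies}

\noindent
Each block $(u_0,u_1,v,D)$ of an announced table $n$ determines two windows.
For $i=0,1$, one of them has owner $i$, rank $n$, coin $u_i$ and span
$(u_i,v]$. It is open on $X$ if the content of cell $u_i$ in $X$ is heads.
There is at most one announced table of each rank. Hence distinct windows have
distinct coins, and distinct windows with the same owner and rank have disjoint
spans.

Consider a block of table $n$ with body $I$ and constraint $D$. Call a window
\emph{earlier} if its table is enumerated before table $n$. The earlier windows
whose coins lie in $I$, with their spans cut down to $I$, form a window system
on $\Omega_I$. Call the block \emph{usable} if all windows of this system have
rank greater than $n$. The system, and whether the block is usable, can be
computed from the block and the enumeration, and they do not depend on $X$.

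For a usable block, \eqref{e:param} shows that the weight $\delta$ of the
system satisfies
\[
\lambda(D)+2\sqrt\delta\leq\frac1{4L_n^2}+\frac1{2L_n^2}<\frac1{L_n^2}.
\]
So Lemma~\ref{l:divide}, with $L=L_n$, computes sets $E_0,E_1$ for this block.

\medskip
\noindent
\textbf{The strategy $G_i$ $(i=0,1)$.} Start with capital $1$. Go through the
announced tables in their order of enumeration, and through the blocks of each
table in turn. For a block $(u_0,u_1,v,D)$ of table $n$ with body $I$, do the
following.
\begin{enumerate}
\item Read the cell $u_i$ without betting, unless it has been read already. If
its content is not heads, go on to the next block.
\item If the block is usable and the event $X_I\in E_i$ has conditional
probability at most $1/L_n$ given the bits read so far, buy this event.
\item Read the remaining unread cells of $(u_i,v]$ without betting.
\end{enumerate}

The prices paid add up to at most $\sum_nN_n/L_n=1$. So every purchase can be
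afforded, and after $k$ winning purchases the capital is at least $k$.
Infinitely many tables are announced, and the coins of table $n$ are cells
$\geq n$. Hence $G_i$ always goes on to read a new position, whatever bits it
has seen. Thus $G_i$ is a total strategy. It does not depend on any oracle or
class.

Call a block with body $I$ \emph{obstructed} on $X$ if $\min I$ lies in the
span of an earlier window which is open on $X$. Call an announced table
\emph{lucky} for $X$ if it has a usable block which is not obstructed on $X$
and whose two coins are both heads in $X$. A correct lucky table pays.

\begin{lemma}\label{l:pay}
If table $n$ is correct for $P$ and lucky for $X\in P$, then $G_0$ or $G_1$
makes a winning purchase while going through table $n$.
\end{lemma}

\begin{proof}
Take a block witnessing that the table is lucky, and let $I$ be its body.
Since $X_I\in D=E_0\cup E_1$, there is an $i$ with $X_I\in E_i$. Both coins are
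heads, so $G_i$ reaches step 2 for this block.

We determine which cells of $I$ it has read at that moment. The other blocks of
table $n$ do not meet $I$, and $u_i\notin I$. An earlier window whose coin is
to the right of $I$ does not meet $I$. An open earlier window whose coin is to
the left of $I$ does not meet $I$ either, since otherwise its span would
contain $\min I$. So the cells of $I$ already read by $G_i$ are exactly those
that reader $i$ sees at $X_I$ in the window system of the block. The
conditional probability in step 2 is therefore $\lambda(E_i\mid V)$, where $V$
is the view of $i$ at $X_I$. This is at most $1/L_n$. Hence $G_i$ buys the
event and wins.
\end{proof}

\noindent
Next we check that tables of large rank are lucky for most sets.

\begin{lemma}\label{l:lucky}
For an announced table $n$, let $B_n$ be the class of sets for which it is not
lucky. Then $B_n$ is a clopen class depending only on positions in
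$S_\varepsilon$, and a partial recursive function computes it from $n$.
Moreover $\lambda(B_n)\to0$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Whether table $n$ is lucky depends only on the coins of table $n$ and of the
finitely many tables enumerated before it. This gives the first statement.

No earlier window has rank $n$, so the body of an unusable block contains the
coin of a window of rank less than $n$. There are at most $2\sum_{m<n}N_m$ such
coins, and the bodies are disjoint. By \eqref{e:param}, at least $N_n/2$ blocks
are usable. The probability that no usable block has two heads is therefore at
most
\[
(1-q_n^2)^{N_n/2}\leq e^{-2^n}.
\]

Let $M_n$ be the set of all $m$ such that table $m$ is announced and has a
block that extends beyond cell $n$. Put $\eta_n=2\sum_{m\in M_n}q_m$. Each $m$
belongs to only finitely many $M_n$, and $\sum_mq_m<\infty$, so $\eta_n\to0$.
Consider any block of table $n$, with body $I$. For each owner and each rank
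$m$, at most one window contains $\min I$ in its span. If there is one, then
$m\in M_n$, because $\min I>n$. So the block is obstructed with probability at
most $\eta_n$.

Which block is the first usable one with two heads depends only on coins of
rank $n$. Whether a given block is obstructed depends only on coins of other
ranks. By independence, $\lambda(B_n)\leq e^{-2^n}+\eta_n$.
\end{proof}

\noindent
The coins are bits of $X$, so they need not be typical. Here we use a second
time that $A$ is not DNR. It is essential that $A$ can enumerate infinitely
many correct tables, however late they are announced.

\begin{theorem}\label{t:win}
Let $A$ be not DNR, and let $X$ lie in a $\Pi^0_1(A)$-class of measure $0$. If
$X\harp S_\varepsilon$ is Martin-L\"of random, then $G_0$ or $G_1$ succeeds on
$X$.
\end{theorem}

\begin{proof}
Let $P$ be the class, and let $T$ be as in Lemma~\ref{l:tables}. For $k\in\N$
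let
\[
Q_k=\bigcap\{B_n:\ n\in T,\ n\geq k\}.
\]
Since $T$ is infinite and r.e.\ in $A$, Lemma~\ref{l:lucky} shows that $Q_k$ is
a $\Pi^0_1(A)$-class of measure $0$. It depends only on the positions in
$S_\varepsilon$. So $\{Z\harp S_\varepsilon:Z\in Q_k\}$ is also a
$\Pi^0_1(A)$-class of measure $0$. By Theorem~\ref{t:gm}(1),
$X\harp S_\varepsilon$ is Kurtz random relative to $A$. Hence $X\notin Q_k$ for
all $k$.

Thus infinitely many tables $n\in T$ are lucky for $X$. By Lemma~\ref{l:pay},
one of the two strategies makes infinitely many winning purchases, and its
capital is unbounded.
\end{proof}

\subsection{Lowness and non-DNR degrees coincide}

\noindent
We can now characterise $\Low(\KLR,\WR)$.

\begin{theorem}\label{t:main}
For a set $A$, the following are equivalent:
\begin{enumerate}
\item $A$ is not DNR.
\item Every KL-random set is Kurtz random relative to $A$.
\item Every Martin-L\"of random set is Kurtz random relative to $A$.
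\end{enumerate}
\end{theorem}

\begin{proof}
For $(1)\Rightarrow(2)$, let $X$ be KL-random. By Theorem~\ref{t:split} there
is an $\varepsilon$ such that $X\harp S_\varepsilon$ is Martin-L\"of random.
Neither of the strategies $G_0,G_1$ defined for this $\varepsilon$ succeeds on
$X$. So by Theorem~\ref{t:win}, $X$ lies in no $\Pi^0_1(A)$-class of measure
$0$. The implication $(2)\Rightarrow(3)$ holds because $\MLR\subseteq\KLR$, and
$(3)\Rightarrow(1)$ is part of Theorem~\ref{t:gm}(1).
\end{proof}

\noindent
This answers \cite[Question 11.5]{KH}, even with an r.e.\ witness.

\begin{corollary}
An r.e.\ set belongs to $\Low(\KLR,\WR)$ iff it is Turing incomplete. In
particular, there is a high set $A$, not of DNR degree, such that every
KL-random set is Kurtz random relative to $A$.
\end{corollary}

\begin{proof}
The r.e.\ sets which are not DNR are the incomplete ones, and some of these are
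high.
\end{proof}

\subsection{Compression time implies highness and DNR}

\noindent
Logical depth concerns the time needed to run short descriptions. For a set $X$
which is not Martin-L\"of random, a function of this kind is
\[
\tau_X(k)=\min\{s:\ \exists n\leq s\ \ K_s(X\harp n)\leq n-k\}.
\]
It is total and recursive in $X$. For KL-random sets, its rate of growth alone
carries computational power. The highness part of the next statement is the
argument of Nies, Stephan and Terwijn \cite{NST}; the DNR part is new.

\begin{corollary}\label{c:time}
Let $X$ be KL-random but not Martin-L\"of random. If $g(k)\geq\tau_X(k)$ for
all $k$, then $g$ is high and DNR.
\end{corollary}

\begin{proof}
Let $U_{k,s}=\{Z:\exists n\leq s\ K_s(Z\harp n)\leq n-k\}$. These classes are
clopen, uniformly recursive and increasing in $s$, and
$\lambda(U_{k,s})\leq2^{-k}$ by Kraft's inequality. The class
$\bigcap_kU_{k,g(k)}$ is a $\Pi^0_1(g)$-class of measure $0$ containing $X$.
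So $g$ is DNR by Theorem~\ref{t:main}.

Suppose that $h$ is recursive and $h(k)\geq g(k)$ for infinitely many $k$. Then
$X\in U_{k,h(k)}$ for infinitely many $k$. So the recursive real-valued
martingale $\sigma\mapsto\sum_k\lambda(U_{k,h(k)}\mid[\sigma])$ succeeds on
$X$, where $[\sigma]$ is the class of sets extending $\sigma$. This contradicts
$X\in\CR$. Hence $g$ dominates all recursive functions.
\end{proof}

\noindent
Sets $X$ as in the corollary exist by \cite{LM}. The corollary fails for
computable randomness. Indeed, every high degree contains a computably random
set $X$ which is not Martin-L\"of random \cite{NST}, and if this degree is not
DNR then neither is $\tau_X$.

\section{Non-Adaptive Strategies}

\noindent
The strategies $G_0$ and $G_1$ choose what to read according to bits of $X$.
This feature cannot be removed: for injection strategies, highness is again
enough to destroy Kurtz randomness.

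\begin{theorem}\label{t:tir}
Every total injection random set is Kurtz random relative to $A$ iff $A$ is
neither high nor DNR.
\end{theorem}

\begin{proof}
We have $\MLR\subseteq\TIR\subseteq\CR$. In view of Theorem~\ref{t:gm}, it
remains to show that if $A$ is high, then some $\Pi^0_1(A)$-class of measure
$0$ meets $\TIR$. Let $g\leq_TA$ dominate all recursive functions, with
$g(z)>z$ for all $z$.

\emph{Listing the strategies.} As in the treatment of time bounds in
\cite[Theorem 4.1]{MS}, we use $g$ to list the total procedures. Take a program
for an injection, a program for a capital function and a constant $c$. Follow
the programs at move $t$ provided that, within $g(t)+c$ steps, they define an
injection strategy with initial capital $1$ on all histories up to and
including that move. From the first failure on, always read the least unread
position and bet nothing. This gives a uniformly $A$-recursive list
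$(h_e,d_e)_{e\in\N}$ of injection strategies with initial capital $1$. Each
entry is recursive, since it either follows its programs forever or fails after
finitely many moves. Every injection strategy with initial capital $1$ occurs,
because $g$ dominates its running time.

Write $C_{e,t}(X)$ for the capital of strategy $e$ after moves
$0,\ldots,t-1$. By the usual savings trick \cite{DH}, if some injection
strategy succeeds on $X$, then $\lim_tC_{e,t}(X)=\infty$ for some $e$.

\emph{Choosing positions.} The \emph{$e$-state} of a position $a$ at time $s$
is the string of length $e+1$ whose $k$-th bit says whether $a=h_k(t)$ for some
$t<s$. Order states lexicographically. As $s$ grows, the $e$-state of $a$ can
only increase, and it reaches a final value.

Let $z_0=0$. Given $z_j$, put $s_j=g(z_j)$. Choose $a_j\in[z_j,s_j]$ with the
greatest $j$-state at time $s_j$, taking the least such position. Let $z_{j+1}$
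be the least number exceeding $s_j$ and all $h_e(t)$ with $e\leq j$ and
$t<s_j$. These sequences are recursive in $A$ and strictly increasing. For
$e\leq j$, the function $C_{e,s_j}$ does not depend on the bits at
$a_{j+1},a_{j+2},\ldots$.

We claim that for each $e$ and almost all $j$, if strategy $e$ ever reads $a_j$
then it does so before time $s_j$. Let $\sigma$ be the greatest $e$-state which
is the final $e$-state of infinitely many positions. Beyond some point, no
position ever has an $e$-state greater than $\sigma$. The function mapping $z$
to the least $s$ such that some $a\in[z,s]$ has $e$-state $\sigma$ at time $s$
is total and recursive. So $g$ dominates it. Hence for almost all $j$, the
$e$-state of $a_j$ at time $s_j$ is at least $\sigma$. It then equals $\sigma$
and is final, which proves the claim.

Call move $t$ of strategy $e$ \emph{exceptional} if $h_e(t)=a_k$ for some $k$
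such that $k\leq e$ or $t\geq s_k$. This is decidable relative to $A$. By the
claim, each strategy has only finitely many exceptional moves. Let
$C^*_{e,t}=2^{-r}C_{e,t}$, where $r$ is the number of exceptional moves of
strategy $e$ before time $t$. A move at most doubles the capital, so $C^*$ does
not increase at an exceptional move.

\emph{Choosing bits.} We define bits $c_0,c_1,\ldots$ recursively in $A$. Let
$\mu_j$ be the product measure under which $X(a_k)=c_k$ for $k<j$ and all other
bits are fair. Put $V_{-1}=0$ and choose $c_j$ so as to minimise the rational
number
\[
V_j=\sum_{e\leq j}2^{-e}\,\E_{\mu_{j+1}}\bigl[C^*_{e,s_j}\bigr].
\]
The average of the two possible values of $V_j$ is
$\sum_{e\leq j}2^{-e}\E_{\mu_j}[C^*_{e,s_j}]$.

Let $e<j$ and $s_{j-1}\leq t<s_j$. Move $t$ of strategy $e$ either reads a bit
which is fair under $\mu_j$, or reads some $a_k$ with $k<j$ and is then
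exceptional. In both cases the $\mu_j$-expectation of $C^*$ does not increase.
Hence $\E_{\mu_j}[C^*_{e,s_j}]\leq\E_{\mu_j}[C^*_{e,s_{j-1}}]$. For $e=j$,
every move that reads some $a_k$ with $k<j$ is exceptional, so
$\E_{\mu_j}[C^*_{j,s_j}]\leq1$. It follows that $V_j\leq V_{j-1}+2^{-j}$, and
therefore $V_j\leq2$ for all $j$.

Now let $P=\{X:\forall j\ X(a_j)=c_j\}$. This is a $\Pi^0_1(A)$-class of
measure $0$. Let $\mu$ be the measure on $P$ under which all other bits are
fair and independent. For $j\geq e$ we have
\[
\E_\mu\bigl[C^*_{e,s_j}\bigr]=\E_{\mu_{j+1}}\bigl[C^*_{e,s_j}\bigr]
\leq2^{e+1}.
\]
By Fatou's lemma, $\liminf_jC^*_{e,s_j}$ is finite $\mu$-almost surely. The
same holds for $C_{e,s_j}$, since there are only finitely many exceptional
moves. Thus for $\mu$-almost every $X\in P$, no $C_{e,t}(X)$ tends to infinity,
and so $X\in\TIR$.
\end{proof}

\section{Conclusion}

\noindent
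We have determined $\Low(\mathcal C,\WR)$ for KL-randomness and for total
injection randomness. With the results of Greenberg and Miller, this gives the
following table.
\begin{center}
\begin{tabular}{lll}
\hline
$\mathcal C$ & $\Low(\mathcal C,\WR)$ & Source\\
\hline
$\MLR$ & not DNR & \cite{GM}\\
$\KLR$ & not DNR & Theorem~\ref{t:main}\\
$\TIR$ & neither high nor DNR & Theorem~\ref{t:tir}\\
$\CR$ & neither high nor DNR & \cite{GM}\\
\hline
\end{tabular}
\end{center}
In this chain, highness stops being sufficient exactly when the gambler may
adapt its reading order.

The proof of Theorem~\ref{t:tir} uses the totality of the strategies. We ask
what $\Low(\mathcal C,\WR)$ is for partial computable randomness and for
partial injection randomness. We also ask whether Corollary~\ref{c:time} has a
converse: does every set which is both high and DNR compute an upper bound for
$\tau_X$, for some KL-random set $X$ that is not Martin-L\"of random?

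\end{document}
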